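# A trace proof of the Amann–Zoller theorem on the toral rank conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amann and Zoller proved the toral rank conjecture under several formality hypotheses and in low dimensions. Their proof rests on Walker's total rank theorem. We prove the required inequality directly, by taking the trace of one involution on a finite-dimensional Koszul complex. We then give short proofs of all cases of their theorem. No Adams operations, Hirsch–Brown models, $A_\infty$-structures or structure theory of formal elliptic spaces are used.

## 1. Introduction

Let a torus $T$ of rank $r$ act on a compact, path-connected Hausdorff space $X$. Cohomology is singular, with rational coefficients. We assume that $b(X)=\dim H^*(X)$ is finite, and we let $n$ be the largest degree with $H^n(X)\ne0$. Put
$$R=H^*(BT)=\mathbb Q[x_1,\dots,x_r],\qquad M=H^*(X_T),\qquad I=\ker(R\to M).$$
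The $R$-module $M$ is finitely generated [AP, Proposition 3.10.1]. Let $A=(R\otimes\Lambda V,D)$ be the relative minimal Sullivan model of the Borel fibration $X_T\to BT$. Thus $H(A)=M$, and $A/R^+A=(\Lambda V,d)$ is the minimal model of $X$ [FHT, §15].

Following [AZ], we say that the action

- is *MOD-formal* if $A$ is quasi-isomorphic to $(M,0)$ as a differential graded (dg) $R$-module;
- is *almost MOD-formal* if $b(X)=\dim\operatorname{Tor}^R(M,\mathbb Q)$;
- has *formal core* if there are a graded $R$-subalgebra $N\subset M$, a relative minimal model $C$ of $R\to(N,0)$, and a map of dg $R$-algebras $C\to A$ that induces the inclusion $N\subset M$ and an injection $H(C/R^+C)\to H(A/R^+A)$;
- is *hyperformal* if $I$ is generated by a homogeneous regular sequence.

**Theorem** (Amann–Zoller). *If the action is almost free, then $b(X)\ge2^r$ in each of the following cases.*

*(a) $X_T$ is formal, or the action is MOD-formal, is almost MOD-formal, or has formal core.*

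*(b) The action is hyperformal.*

*(c) $X$ is formal and rationally elliptic.*

*(d) $n\le7$; or $X$ is simply connected and $n\le8$; or $X$ is a simply connected rational Poincaré duality space and, for some $k\ge3$, we have $n\le2k+4$ and $\pi_i(X)\otimes\mathbb Q=0$ for all odd $i<k$.*

*For an arbitrary action satisfying (a) or (b), we have $b(X)\ge2^c$, where $c$ is the least dimension of an orbit.*

This is [AZ, Theorem A] together with its sharper forms, Theorems 5.4 and 5.9 there. The last case of (d) includes $k$-connected spaces.

### Previous proofs

Muñoz [Mu] and Ustinovsky [U] studied actions with formal orbit space. For these the conjecture reduces to the inequality $\dim\operatorname{Tor}^R(N,\mathbb Q)\ge2^r$ for nonzero finite-dimensional graded modules $N$.

Walker [W] proved this inequality, over much more general rings. He splits the tensor square of a free resolution of $N$ into its symmetric and alternating parts. He compares their Euler characteristics using the Adams operations of Gillet and Soulé [GS], as described in [BMTW]. For graded modules the comparison can also be made with Hilbert series, a variant I regard as known. VandeBogert [V] recently extended the tensor-square method to complexes in characteristic 2. That argument uses Frobenius and does not apply over $\mathbb Q$.

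Amann and Zoller deduce (a) from Walker's theorem, and (b) from (a). For (d) they also use minimal $C_\infty$-models, the formality theorem of Fernández and Muñoz [FM], and the conjecture for $r\le3$, due to Allday and Puppe [AP, Theorem 4.4.3]. Case (c) is due to Kotani and Yamaguchi. It is derived in [AZ, §5.3] from the structure theorem of Félix and Halperin [FH].

### What is new

The contribution is the proof, which makes three replacements.

1. Walker's theorem is replaced by Lemma 1, whose proof is linear algebra. The idea of squaring and using the flip is Walker's. We apply the flip to the vector space $N\otimes N$, as in Serre's reduction to the diagonal. The number $2^r$ then appears as $\sum_j\binom rj$, with no resolution, Adams operation or Hilbert series. (Nori [N] used a Lefschetz formula for permutations of factors in a similar spirit, to prove Riemann–Roch.)
2. In (c), the structure theorem is replaced by an Euler characteristic. This shows that $(1+t)^r$ divides the Poincaré polynomial of $X$.
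3. In (d), the three formality arguments are replaced by one degree count. It needs only the vanishing of certain Betti numbers, and so gives the stronger Proposition 4.

The proof of (b) is a direct form of the top-class argument in [AZ, §3.2]. We also include a short proof of the classical case $r\le3$.

We use no result of [AZ] or [W]. Beyond basic homological algebra, Sullivan models, tubes around orbits and the Serre spectral sequence, we quote two classical facts about Sullivan algebras. Both are stated in §4 and used only there. Corollary B of [AZ], a geometric application of the bound $2^c$, is not discussed.

## 2. The trace lemma

Let $L$ be a field of characteristic 0, and let $P$ be a complex with commuting chain endomorphisms $x_1,\dots,x_r$ of even degree. A grading mod 2 suffices. The *Koszul complex* is
$$K(P)=\Lambda(s_1,\dots,s_r)\otimes P,\qquad d(\omega\otimes a)=\sum_i\frac{\partial\omega}{\partial s_i}\otimes x_ia+(-1)^{|\omega|}\omega\otimes da,$$
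where $|s_i|=1$. Put $\beta(P)=\dim_L H(K(P))$. A module is regarded as a complex with zero differential.

The complex $K(P)$ is obtained by taking the mapping cones of $x_1,\dots,x_r$ in turn. It has the following standard properties.

- **(K1)** $K$ preserves short exact sequences and quasi-isomorphisms. In particular, $\beta$ is subadditive in short exact sequences.
- **(K2)** If $P$ is free as an $L[x_1,\dots,x_r]$-module, then $K(P)\to P/(x_1,\dots,x_r)P$ is a quasi-isomorphism. Indeed, the cone of an injection is quasi-isomorphic to its cokernel.
- **(K3)** For a module $N$, we have $H(K(N))=\operatorname{Tor}^{L[x_1,\dots,x_r]}(N,L)$.

**Lemma 1.** *Let $x_1,\dots,x_r$ be commuting nilpotent operators on a finite-dimensional $L$-vector space $N\neq0$. Then $\beta(N)\ge2^r$.*

*Proof.* Form $K(N\otimes_LN)$ with respect to the operators $z_i=x_i\otimes1-1\otimes x_i$. The flip of the two factors anticommutes with each $z_i$. Hence
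$$\sigma(\omega\otimes a\otimes b)=(-1)^{|\omega|}\,\omega\otimes b\otimes a$$
is a chain involution. The flip has trace $\dim N$, so $\sigma$ has trace $(-1)^j\binom rj\dim N$ on $\Lambda^j\otimes N\otimes N$. Its Lefschetz number is therefore $2^r\dim N$. This number can also be computed on homology, where all eigenvalues are $\pm1$. Thus
$$2^r\dim N\le\beta(N\otimes N).$$

Choose a complete flag $(N_j)$ in $N$ with $x_iN_j\subset N_{j-1}$ for all $i,j$. The subspaces $N\otimes N_j$ filter $N\otimes N$ with $\dim N$ quotients. Each quotient is a copy of $N$ on which $z_i$ acts as $x_i$. By (K1),
$$\beta(N\otimes N)\le\beta(N)\dim N.$$
Combine the two inequalities and divide by $\dim N$. ∎

Orbit dimensions enter through the usual localization argument.

**Lemma 2.** *If every orbit has dimension at least $c$, then for any $r-c+1$ of the variables, $I$ contains a nonzero homogeneous polynomial in those variables. In particular, $\dim M<\infty$ if the action is almost free.*

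*Proof.* For an orbit $O$, the kernel of $R^2\to H^2(O_T)$ has dimension $\dim O\ge c$. It therefore contains a nonzero linear form in the chosen variables. This form vanishes on a tube around $O$, because the tube retracts equivariantly onto $O$ [B, II.5.4]. Finitely many tubes cover $X$, and the product of the corresponding forms lies in $I$. If $c=r$, then $I$ contains a power of each $x_i$, and $\dim M<\infty$ by finite generation. ∎

In §§3–5 the action is almost free. So Lemma 1 applies to $M$ and to its nonzero submodules. By (K2) we also have $b(X)=\beta(A)$.

## 3. Cases (a) and (b)

**Proof of (a).** If $X_T$ is formal, the Sullivan algebra $A$ has a dg algebra map to $(M,0)$ inducing the identity on cohomology. This map sends $x_i$ to its class, so it is $R$-linear and the action is MOD-formal.

A MOD-formal action has $b(X)=\beta(M)$ by (K1). An almost MOD-formal action has $b(X)=\beta(M)$ by (K3). For an action with formal core, (K2) and (K1) give
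$$b(X)\ge\dim H(C/R^+C)=\beta(C)=\beta(N).$$
In every case, therefore,
$$b(X)\ge\beta(N)\quad\text{for some graded $R$-module $N$ with } R/I\subset N\subset M.\tag{1}$$
Lemma 1 gives $\beta(N)\ge2^r$. ∎

**Proof of (b).** Let $f_1,\dots,f_m$ be a regular sequence generating $I$, and write $f_i=\sum_ja_{ij}x_j$. Let $C=R\otimes\Lambda(u_1,\dots,u_m)$, with $du_i=f_i$, be the Koszul resolution of $R/I$. Each $f_i$ is exact in $A$, so there is a map of dg $R$-algebras $C\to A$.

The elements $w_i=u_i-\sum_ja_{ij}s_j$ are odd cocycles in $K(C)$. They map to the $u_i$ under the quasi-isomorphism $K(C)\to(\Lambda(u_1,\dots,u_m),0)$ of (K2). Hence
$$\Lambda(w_1,\dots,w_m)=H(K(C))\cong H(K(R/I)).$$
On the right, each $w_i$ has degree one in the $s_j$, so the top $s$-degree is $m$. The top $s$-degree is also $r$, because $R/I$ has a nonzero element killed by all the $x_j$. Thus $m=r$, and the coefficient $\pm\det(a_{ij})$ of $s_1\cdots s_r$ in $w_1\cdots w_r$ is nonzero in $R/I\subset H(A)$.

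In a coboundary of $K(A)$, the coefficient of $s_1\cdots s_r$ is a coboundary of $A$. So $w_1\cdots w_r$ has nonzero image in $H(K(A))$. Every nonzero ideal of $\Lambda(w_1,\dots,w_r)$ contains this product. The exterior algebra therefore injects into $H(K(A))$, and $\beta(A)\ge2^r$. ∎

## 4. Case (c)

We use two classical facts.

- **Halperin's inequality** [H, Theorem 1]. A finitely generated Sullivan algebra with finite-dimensional cohomology has at least as many odd generators as even ones. Minimality is not needed, since a contractible factor has equally many of each.
- **The bigraded model** [HS, §3]. The generators of a formal minimal Sullivan algebra can be given a second, nonnegative grading, extended multiplicatively. The differential lowers it by one, and the cohomology lies in second degree zero.

**Proof of (c).** Ellipticity gives $\dim V<\infty$. Halperin's inequality for $A$ gives
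$$\dim V^{\rm odd}-\dim V^{\rm even}\ge r.$$

Define the *weight* $w$ on $\Lambda V$ to be the sum of the two degrees. Generators have positive weight, $d$ preserves weight, and $H^i(X)$ has weight $i$. Put $P(t)=\sum_i\dim H^i(X)\,t^i$. Taking the Euler characteristic in each weight gives
$$P(-t)=\frac{\prod_{v\text{ odd}}(1-t^{w(v)})}{\prod_{v\text{ even}}(1-t^{w(v)})},$$
where $v$ runs through a bihomogeneous basis of $V$.

The right side vanishes to order at least $r$ at $t=1$. Hence the monic polynomial $(1+t)^r$ divides $P(t)$ in $\mathbb Z[t]$. So $b(X)=P(1)$ is a positive multiple of $2^r$. ∎

## 5. Case (d)

Consider the Serre spectral sequence of the principal bundle $T\to ET\times X\to X_T$. It converges to $H^*(X)$, and $(E_2,d_2)$ is $K(M)$, with $\Lambda^j\otimes M^p$ in column $p$ and row $j$.

Let $q$ be the top degree of $M$. The corners $(0,0)$ and $(q,r)$ are nonzero and survive, so $n=q+r$.

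Let $F_\bullet$ be the minimal graded free resolution of $M$. By (K3), $\dim E_3^{p,j}$ is the number of generators of $F_j$ in degree $p+2j$. So row $j$ of $E_3$ has dimension $\beta_j=\operatorname{rank}F_j$.

**Lemma 3** (Allday–Puppe). *If $r\le3$, then $b(X)\ge2^r$.*

*Proof.* The corners suffice for $r\le1$. For $r\geq 2$ we use $\sum_j(-1)^j\beta_j=0$, which holds because $M$ is torsion. If $r=2$, row 1 of $E_3$ survives and has dimension $\beta_0+\beta_2\ge2$. With the corners this gives 4.

Let $r=3$. The kernel of $F_1\to F_0$ has rank $\beta_1-\beta_0$. If this rank were at most one, the kernel would be free: it would be zero, or generated by a vector with coprime entries. This contradicts $\beta_3\ne0$. Hence
$$(\beta_1+\beta_2)-(\beta_0+\beta_3)=2(\beta_1-\beta_0)\ge4.$$
The differential $d_3$ removes equal dimensions from the inner rows $1,2$ and the outer rows $0,3$. The differential $d_4$ affects only the outer rows. So on $E_\infty$ the inner rows still exceed the outer rows in dimension by at least 4. The outer rows contain the two corners, so $b(X)\ge2+6=8$. ∎

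**Proposition 4.** *Let $k,l\ge1$. Suppose that $H^i(X)=0$ for all odd $i<k$, and that $H^{n-i}(X)=0$ for all odd $i<l$. If*
$$n\le\max(k,2)+l+4,$$
*then $b(X)\ge2^r$.*

*Proof.* By Lemma 3 we may assume $r\ge4$, so that $q\le\max(k,2)+l$. We show that every *higher* differential, meaning $d_m$ with $m\ge3$, vanishes. Then $b(X)=\beta(M)$, and Lemma 1 finishes the proof.

*Step 1. A nonzero higher differential starts in a column $\ge k-1$.*

Let $p$ be least such that $E_3^{p,j}\ne0$ for some $j\ge1$. Nonzero higher differentials start in rows $\ge2$, hence in columns $\ge p$. So the entries of $E_3$ in rows $0,1$ and columns $\le p$ survive.

By minimality, the least degree of a generator of $F_j$ increases by at least 2 at each step. Hence $E_3^{p,1}\ne0$. If $p$ is even, this entry gives $p+1\ge k$. If $p$ is odd, let $p'\le p$ be the least odd degree in which $M$ is nonzero. Then $E_3^{p',0}=M^{p'}\ne0$, which gives $p\ge p'\ge k$.

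*Step 2. A nonzero higher differential ends in a column $\le q-l+1$.*

The dual spaces $\widetilde E_m^{p,j}=(E_m^{q-p,r-j})^*$, with the transposed differentials, form a spectral sequence of the same shape. Koszul complexes are self-dual, so $\widetilde E_2$ is the Koszul complex of the module that has $(M^{q-p})^*$ in degree $p$. The page $\widetilde E_\infty$ vanishes in odd total degrees $<l$. Step 1 used only these properties, so it applies to $\widetilde E$ with $l$ in place of $k$.

*Step 3. Higher differentials vanish on column 0.*

After a linear change of variables, $x_1,\dots,x_a$ are linearly independent in $M^2$ and the other $x_i$ vanish there. Since $M^0=\mathbb Q$, column 0 of $E_3$ is then $\Lambda(s_{a+1},\dots,s_r)$. Its generators lie in row 1. Higher differentials are derivations that vanish on row 1, so they vanish on this column.

By the three steps, a nonzero higher differential $d_m$ would satisfy
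$$m\le(q-l+1)-(\max(k,2)-1)\le2,$$
which is impossible. ∎

**Proof of (d).** Apply Proposition 4 with the pairs $(1,1)$, $(3,1)$ and $(k,k)$, respectively. In the last case the minimal model of $X$ has no odd generator of degree $<k$. So $H^i(X)=0$ for odd $i<k$, and Poincaré duality gives the other hypothesis. ∎

## 6. Actions that are not almost free

It remains to prove $b(X)\ge2^c$ in cases (a) and (b). We extend scalars and repeat §3.

Choose a maximal subset $y$ of the variables with $I\cap\mathbb Q[y]=0$. Call the other variables $x_1,\dots,x_e$. By Lemma 2, $e\ge c$. Let $L$ be an algebraic closure of $\mathbb Q(y)$, and write $P'=P\otimes_{\mathbb Q[y]}L$. This functor is exact, and $R'=L[x_1,\dots,x_e]$.

The algebra $(R/I)'$ is nonzero by the choice of $y$. By maximality, each $x_i$ is algebraic over $L$ in it, so it is finite-dimensional. Translate $x_1,\dots,x_e$ so that the origin is a zero of $IR'$. Then $(R/I)'$ has a nonzero element killed by all the $x_i$. We form Koszul complexes of primed objects using these $e$ variables.

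**Case (a).** The proof of (1) did not use almost freeness, so take $N$ as there. The module $N'$ is finite-dimensional and contains $(R/I)'$. The part of $N'$ on which all the $x_i$ are nilpotent is therefore a nonzero direct summand. By Lemma 1, $\beta(N')\ge2^e$.

The minimal free resolution of $N$ has total rank $\beta(N)$, and extending scalars turns it into a free resolution of $N'$. By (K3),
$$b(X)\ge\beta(N)\ge\beta(N')\ge2^e\ge2^c.$$

**Case (b).** By exactness, $C'$ resolves $(R/I)'$, and $(R/I)'\subset H(A')$. The $f_i$ vanish at the new origin. So the proof of (b) applies unchanged, with degrees read mod 2, and gives $\beta(A')\ge2^e$.

By (K2), $\beta(A')=\dim_LH(L\otimes\Lambda V,\bar D)$, where $\bar D$ is obtained from $D$ by substituting scalars for the variables of $R$. Thus $\bar D-d$ lowers the degree in $\Lambda V$.

Filter this cohomology by the degree of representatives. The leading term of a $\bar D$-cocycle is a $d$-cocycle. If it equals $dv$, subtracting $\bar Dv$ lowers the degree. So the $i$-th quotient of the filtration has dimension at most $\dim H^i(X)$. Hence
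$$b(X)\ge\beta(A')\ge2^e\ge2^c.$$
This completes the proof of the Theorem. ∎
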